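\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\hT}{\widehat T}

\title{Poisson Hail on a Wireless Ground:\\
An Elementary Proof of the Stability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a direct proof of the stability theorem of Baccelli, Feng and
Foss for Poisson hail on a wireless ground, a spatial queue that combines local
exclusion with Shannon service rates. The original proof calls on four general
theorems on Markov chains and regenerative processes. The present one needs only
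the strong law of large numbers and Kolmogorov's zero--one law. It rests on one
observation: a block of customers is either served exactly as in the saturated
system, or leaves by a time that can be bounded without looking at the past. All
the original conclusions are recovered, in discrete and in continuous time. The
proof also removes an auxiliary hypothesis from the instability statement and
gives the exact growth rate of the workload in overload.
\end{abstract}

\section{Introduction}

\subsection{Background}
In a wireless network with carrier sensing, a user waits until its neighbors have
finished, and then transmits at a rate that depends on the interference from more
distant users. A basic question is how much traffic such a network can carry.

Baccelli, Feng and Foss \cite{BFF} formalized this question in the model of
\emph{Poisson Hail on a Wireless Ground} (PHWG), which joins the exclusion rule of
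Poisson hail \cite{hot} to the service rates of wireless birth-and-death processes
\cite{SB}. Their main result, Theorems 1 and 2 of \cite{BFF}, identifies an
arrival rate $\Lambda_c$ below which the workload converges in total variation and
above which it grows linearly. The purpose of the present paper is to derive this
result from first principles.

\subsection{Taxonomy and Motivations}
Three approaches to stability are relevant here.

The first is \emph{monotonicity}, as in Loynes' construction \cite{Loynes} and the
saturation rule \cite{sat}. It does not apply to PHWG, where delaying one customer
can make another leave earlier.

The second is \emph{drift analysis}. It is the approach of \cite{BFF}, which
contains the only earlier proof known to us. The arrivals are cut into i.i.d.\
blocks, whose waiting times form a Markov chain, and the drift of this chain at
infinity is found by a uniform integrability argument. Four general results are
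then quoted: Foster's criterion, the convergence theorem for aperiodic chains with
a positive recurrent atom, a transience criterion going back to Foss and Denisov
\cite{FD}, and the limit theorem for regenerative processes.

The third is \emph{coupling}: one looks for events, defined from the input alone,
on which the system forgets its initial state. These are the renovating events of
Borovkov, see \cite{BorFoss}; looking for them at negative times is backward
coupling, or coupling from the past \cite{PW}. The work closest in method to ours
is that of Moyal \cite{Moyal1,Moyal2}, who bounds a non-monotone workload by a
supremum of Loynes type and uses the zeros of this bound as renovating events. Our
proof of stability follows the same scheme, but uses no theorem from these papers.

\subsection{Contributions}
The model, the blocks and the formula for $\Lambda_c$ are due to \cite{BFF}, and so
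in substance are Lemmas \ref{lem:rate}, \ref{lem:iid} and \ref{lem:iso} below. We
reprove them so that the paper is self-contained. Our contribution is the argument
that replaces the drift computation and the four general theorems.

\subsubsection{Mathematical Approach}
Call a block \emph{saturated} if all its customers are present when its service
begins. The service time of a saturated block does not depend on its waiting time.
This is noted in the proof of \cite[Lemma 10]{BFF}, where it serves to identify
the limiting drift. We use it along sample paths instead, together with the
complementary fact that a block which is not saturated leaves soon after its own
last arrival.

Below $\Lambda_c$, we look back to the last block that left early in this sense.
This bounds the backlog by one finite random variable, and an interarrival time
longer than this bound empties the system. Positive recurrence and both
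convergence statements follow from this single event. Above $\Lambda_c$, we look
forward: a burst of arrivals can create a backlog so large that all later blocks
are saturated. This is the familiar escape argument for a random walk with
positive drift. In both cases the event has positive probability, and the
zero--one law shows that it does occur.

\subsubsection{Implications for Wireless Networks}
Above $\Lambda_c$, the time needed to clear the backlog grows at the exact rate
$\Lambda/\Lambda_c-1$, as in an overloaded single-server queue. Below $\Lambda_c$,
convergence holds for the whole configuration of users, and hence for quantities
such as the interference and the number of waiting users.

\subsection{Paper Organization}
Section \ref{sec:dyn} recalls the model. Section \ref{sec:stab} introduces the
blocks and states the two theorems. Section \ref{sec:gen} covers other service
rates, and Section \ref{sec:disc} compares the two proofs. The theorems are proved
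in the appendix.

\section{Description of the Dynamics}
\label{sec:dyn}
This section fixes the notation and isolates the two properties of the Shannon
rate that the proof needs.

\subsection{Arrival Process}
Customers arrive at the points $\cdots<t_{-1}<t_0<0\le t_1<\cdots$ of a Poisson
process of intensity $\Lambda>0$ on $\mathbb R$. Customer $n$ carries a mark
$(x_n,R_n,h_n)$. Here $x_n$ is its locus in a compact set
$\mathcal X\subset\mathbb R^d$, the closed ball $S_n=B(x_n,R_n)$ is its exclusion
set, and $h_n\ge0$ is its height, or service demand. Two customers \emph{conflict}
if their exclusion sets intersect.

\subsection{Service Discipline and Service Rate}
A customer in the system is \emph{active} once all older customers that conflict
with it have left. The height of an active customer $n$ decreases at rate
\begin{equation}
\label{eq:rate}
b\log\Bigl(1+\frac{s}{w+\sum_{n'}l(\|x_{n'}-x_n\|)}\Bigr),
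\end{equation}
and the customer leaves when this height is exhausted. The sum is over the other
active customers, $b,s,w$ are positive constants, and
$l:[0,\infty)\to[0,\infty)$ is non-increasing.

\begin{Lem}
\label{lem:rate}
There are constants $c,\kappa\in(0,\infty)$ such that each customer is served at
rate at most $c$, and the total service rate of a non-empty system is at least
$\kappa$.
\end{Lem}
\begin{proof}
Take $c=b\log(1+s/w)$ and put $y=s/(w+l(0))$. The oldest customer present is
active. If $N\ge1$ customers are active, their total rate is at least
$Nb\log(1+y/N)\ge b\log(1+y)=:\kappa$.
\end{proof}

\subsection{Construction of the Model}
A \emph{configuration} $\zeta$ is a finite list of customers in order of arrival,
with their loci, radii and residual heights. Its total height is denoted by
$|\zeta|$. A \emph{run} starts from a given configuration at a given time and
receives the arrivals from that time on. Rates are constant between arrivals and
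departures, and finitely many of these fall in any bounded interval. Each run is
therefore a well-defined measurable function of the input.

Let $\Phi(t)$ be the configuration at time $t$ of a run started at time $0$, not
counting an arrival at $t$ itself. Since the input is Poisson with i.i.d.\ marks
(Assumption A1 below), $\Phi$ is a time-homogeneous Markov process. The
\emph{workload} $W(t)\ge0$ is the time needed to clear $\Phi(t)$ if no further
customer is admitted.

\section{Stability}
\label{sec:stab}
This section reduces the dynamics to three relations between consecutive blocks
(Lemma \ref{lem:key}) and states the main results.

\subsection{Main Statistical Assumptions}
The following assumptions are in force throughout.

\smallskip\noindent
{\bf Assumption A1.} The marks are i.i.d.\ and independent of the Poisson arrival
times. The height and the radius of a customer may be dependent.

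\smallskip\noindent
{\bf Assumption A2.} $\E h_1<\infty$.

\smallskip\noindent
{\bf Assumption A3.} There are non-empty measurable sets $B_1,\dots,B_k$ with union
$\mathcal X$ such that $B_i\cap B_{i+1}\ne\emptyset$ for $i<k$, and
$\Pb(B_i\subseteq S_1)>0$ for all $i$.

\smallskip
These are the assumptions of \cite{BFF}, without its condition A3(b), which is not
needed.

\subsection{Block Representation}
The \emph{zigzag event} with center $n$ is
\[
C_n=\{B_i\subseteq S_{n-k-1+i}\cap S_{n+k-i}\ \text{ for } i=1,\dots,k\},
\qquad p_b:=\Pb(C_n)=\prod_{i=1}^k\Pb(B_i\subseteq S_1)^2>0 .
\]
On $C_n$, customers $n-k,\dots,n-1$ (the \emph{zig}) cover $B_1,\dots,B_k$ in turn,
and customers $n,\dots,n+k-1$ (the \emph{zag}) cover $B_k,\dots,B_1$. Let
$\cdots<n_{-1}<n_0\le0<n_1<\cdots$ be the multiples $n$ of $2k$ for which $C_n$
occurs.

\begin{Def}
\emph{Block} $m$ consists of customers $n_m,\dots,n_{m+1}-1$. Its first and last
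arrival times are $T_m=t_{n_m}$ and $\hT_m=t_{n_{m+1}-1}$. We write $Y_m$ for the
list of the marks and the gaps $t_{n+1}-t_n$ of its customers $n$, and define three
functions of these marks:
\begin{itemize}
\item $\hs_m$ is the time needed to serve the block alone, when all its customers
are present from the start;
\item $U_m$ is the total height of the block divided by $\kappa$;
\item $u_m$ is the largest height in the block divided by $c$.
\end{itemize}
\end{Def}

For $m\ge1$ these are the blocks of \cite{BFF}. Block $0$ straddles the origin and
has a different law, which plays no role. We put $T=T_2-T_1$ and $\hs=\hs_1$.

\begin{Lem}
\label{lem:iid}
The blocks $Y_m$, $m\ne0$, are i.i.d. Moreover, $\E T=2k/(\Lambda p_b)$ and
$\E\hs\le\E U_1<\infty$.
\end{Lem}
\begin{proof}
Cut the customers into the windows $\{n-k,\dots,n+k-1\}$, $n\in2k\mathbb Z$. Each
window is a zigzag with probability $p_b$, independently of the others. A block is
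a zag, then a number of non-zigzag windows, then a zig. For $m\ne0$ these numbers
are i.i.d.\ geometric with mean $(1-p_b)/p_b$. Given which windows are zigzags, the
marks in different windows remain independent. So do the two halves of a zigzag,
because $C_n$ constrains each customer separately. Finally, the gaps $t_{n+1}-t_n$,
$n\ne0$, are i.i.d.\ exponential and independent of the marks. This proves the
first claim.

A block has $2k/p_b$ customers on average, which gives $\E T$. If $H$ is the total
height of the window with center $0$, then
\[
\kappa\,\E U_1=\E[H\mid C_0]+\frac{1-p_b}{p_b}\,\E[H\mid C_0^c]
=\frac{\E H}{p_b}=\frac{2k\,\E h_1}{p_b},
\]
where the term with $C_0^c$ is absent if $p_b=1$. Lemma \ref{lem:rate} gives
$\hs\le U_1$.
\end{proof}

\subsection{Reduction to Three Pathwise Relations}
Let $D_m$ be the departure time of the last customer of block $m$. A run
\emph{sees zigzag $m$} if it starts no later than $t_{n_m-k}$. It then sees all
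later zigzags too. A run started at time $0$ sees zigzag $1$.

\begin{Lem}
\label{lem:iso}
In a run that sees zigzag $m$, all customers older than $n_m$, including the
initial ones, have left by time $D_{m-1}$. Customer $n_m$ starts its service at
time $\max(D_{m-1},T_m)$, and no younger customer starts before it.
\end{Lem}
\begin{proof}
Consecutive members of the zigzag conflict, so its members are served one after
the other. Any other customer has its locus in some $B_i$, and so conflicts with a
member of the zig and with a member of the zag. If it is older than the zigzag, it
leaves before the former starts. If it is younger, it starts after the latter has
left.
\end{proof}

In such a run, block $m$ is thus served alone, after a waiting time
$W_m=(D_{m-1}-T_m)^+$. Its service time is a function $\Sigma(W_m,Y_m)$, and
\begin{equation}
\label{eq:chain}
D_m=T_m+W_m+\Sigma(W_m,Y_m),\qquad W_{m+1}=(D_m-T_{m+1})^+ .
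\end{equation}
Hence $W_{m+1}$ is a fixed function of $(W_m,Y_m)$, and $\{W_m\}_{m\ge1}$ is a
time-homogeneous Markov chain. The \emph{chain started from $W_j=x$} is obtained
by setting $D_{j-1}=T_j+x$ and applying \eqref{eq:chain} for $m\ge j$. By Lemma
\ref{lem:iid}, the negative blocks give the same transition kernel as the positive
ones.

\begin{Lem}
\label{lem:key}
Whenever block $m$ is served according to \eqref{eq:chain},
\begin{align}
D_m&=D_{m-1}+\hs_m\qquad\text{if } D_{m-1}\ge\hT_m, \label{eq:sat}\\
D_m&\le\max(D_{m-1},\hT_m)+U_m, \label{eq:up}\\
W_{m+1}&\ge W_m+u_m-(T_{m+1}-T_m). \label{eq:low}
\end{align}
\end{Lem}
\begin{proof}
Relation \eqref{eq:sat} is the definition of $\hs_m$. From time
$\max(D_{m-1},\hT_m)$ until $D_m$, the total height of the block decreases at rate
at least $\kappa$, which gives \eqref{eq:up}. The tallest customer needs a time at
least $u_m$, so $\Sigma(W_m,Y_m)\ge u_m$, which gives \eqref{eq:low}.
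\end{proof}

\subsection{Main Stability Results}
The law of $\hs$ does not depend on $\Lambda$. Set
\[
\Lambda_c=\frac{2k}{p_b\,\E\hs},\qquad\text{so that}\qquad
\frac{\Lambda}{\Lambda_c}=\frac{\E\hs}{\E T}.
\]
Let $\tau_x$ be the least number $n\ge1$ of steps after which the chain started
from $x$ is at $0$.

\begin{Th}
\label{thm1}
Under Assumptions A1--A3:
\begin{enumerate}
\item[(i)] If $\Lambda<\Lambda_c$, there is a constant $q>0$ such that
$\E\tau_x\le e^{\Lambda x}/q$ for all $x\ge0$. In particular, every interval
$[0,K]$ is positive recurrent: it is reached a.s.\ from every state, and the mean
return time is bounded over starting states in $[0,K]$. The chain $\{W_m\}$ has a
unique stationary distribution, and converges to it in total variation from every
initial state.
\item[(ii)] If $\Lambda>\Lambda_c$, then a.s., for every initial state,
\[
\lim_{m\to\infty}\frac{W_m}{m}=\E\hs-\E T>0 .
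\]
\end{enumerate}
\end{Th}

\begin{Th}
\label{thm2}
Under Assumptions A1--A3:
\begin{enumerate}
\item[(i)] If $\Lambda<\Lambda_c$, the process $\Phi(t)$ has a unique stationary
distribution, and converges to it in total variation from every initial
configuration. Consequently $W(t)$, which is a function of $\Phi(t)$, has a single
stationary law and converges to it in total variation.
\item[(ii)] If $\Lambda>\Lambda_c$, then a.s., for every initial configuration,
\[
\lim_{t\to\infty}\frac{W(t)}{t}=\frac{\Lambda}{\Lambda_c}-1>0 .
\]
\end{enumerate}
\end{Th}

\begin{Rem}
These statements contain Theorems 1 and 2 of \cite{BFF}. There, parts (ii) assert a
positive lower limit, under the additional hypothesis that
$\Pb(\Sigma(x,Y_1)>T+\gamma)\ge\gamma$ for some $\gamma>0$ and all $x$.
\end{Rem}

\section{Spatial Interaction Queuing Processes}
\label{sec:gen}
Formula \eqref{eq:rate} enters the proofs only through Lemma \ref{lem:rate}. Both
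theorems therefore hold for any non-negative service rates, measurable in the
configuration of active customers, that satisfy the conclusion of this lemma. This
covers the class of \cite[Section V]{BFF}, in which each rate lies between two
positive constants.

\section{Discussion and Open Questions}
\label{sec:disc}

\subsection{Comparison of the Two Proofs}
The two proofs share the construction of the blocks. The remaining steps compare as
follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.2\linewidth}p{0.38\linewidth}p{0.3\linewidth}}
\hline
Step & In \cite{BFF} & Here\\
\hline
Drift at infinity & uniform integrability of $\Sigma(x,Y_1)$ & not needed\\
Positive recurrence & Foster's criterion & one sum over disjoint events\\
Convergence of $W_m$ & passage to an atom, aperiodicity, convergence theorem
 & Proposition \ref{prop}\\
Convergence of $W(t)$ & limit theorem for regenerative processes
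 & Proposition \ref{prop} again\\
Linear growth & general transience criterion
 & \eqref{eq:sat}, \eqref{eq:low} and the strong law\\
\hline
\end{tabular}
\end{center}

\subsection{Open Problems}
\begin{enumerate}
\item Neither proof decides recurrence at $\Lambda=\Lambda_c$. There the strong law
no longer makes the suprema \eqref{eq:M} and \eqref{eq:L} finite.
\item Lemma \ref{lem:key} is deterministic, but the appendix uses both the
independence of the blocks and the Poisson arrivals. We do not treat renewal input,
which \cite{BFF} mentions in remarks, or stationary ergodic input, which it lists
as open. How far does the argument extend in these directions?
\end{enumerate}

\section{Appendix}
We use two standard facts. First, by Lemma \ref{lem:iid} and the strong law of
large numbers, a.s.\ as $m\to\pm\infty$, the averages of the $\hs_m$ tend to
$\E\hs$, the ratios $T_m/m$ and $\hT_m/m$ tend to $\E T$, and $U_m/m\to0$. Second:
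\begin{itemize}
\item[(Z)] If $Z_1,Z_2,\dots$ are independent, and events
$E_m\in\sigma(Z_m,Z_{m+1},\dots)$ all have the same probability $p>0$, then a.s.\
infinitely many of them occur.
\end{itemize}
Indeed, $\limsup_m E_m$ is a tail event of probability at least $p$, so
Kolmogorov's zero--one law applies.

\subsection{Discrete time}
Suppose that $\Lambda<\Lambda_c$. For $m\le-1$ and $a\ge0$, define
\begin{equation}
\label{eq:M}
M_m=\sup_{i\le m}\bigl\{U_{i-1}+U_i+(\hs_{i+1}+\dots+\hs_m)-(\hT_m-\hT_i)\bigr\},
\qquad
G_m(a)=\{T_{m+1}-\hT_m>M_m+a\}.
\end{equation}
Empty sums are zero. The term $U_{i-1}$ is there to allow for runs that start in
the middle of a block. Both $M_m$ and $G_m(a)$ are determined by
$Y_m,Y_{m-1},\dots$

\begin{Prop}
\label{prop}
Suppose that $\Lambda<\Lambda_c$.
\begin{enumerate}
\item[(a)] There is $q>0$ such that $\Pb(G_m(a))=qe^{-\Lambda a}$ for all $m\le-1$
and $a\ge0$. A.s., for every $a$, some $G_m(a)$ occurs.
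\item[(b)] Let $j\le m\le-1$. Consider either the chain started from $W_j=x\le a$,
or a run started at a time in $(T_{j-1},T_j]$ from a configuration $\zeta$ with
$|\zeta|\le\kappa a$. On $G_m(a)$ we have $D_m<T_{m+1}$, so that block $m+1$ finds
the system empty.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) As $i\to-\infty$, the expression in the supremum, divided by $|i|$, tends to
$\E\hs-\E T<0$. So $0\le M_m<\infty$ a.s., and the law of $M_m$ does not depend on
$m$. The variable $M_m$ involves only marks and gaps that precede $\hT_m$. Given
all the marks, the gap $T_{m+1}-\hT_m$ is exponential with parameter $\Lambda$ and
independent of the earlier gaps. This gives the formula, with
$q=\E e^{-\Lambda M_{-1}}>0$. Now apply (Z) to $Y_{-1},Y_{-2},\dots$ for each
integer $a$, and note that $G_m(a)$ decreases as $a$ increases.

(b) Call block $i$ \emph{early} if $D_i\le\hT_i+U_{i-1}+U_i+a$. Block $j$ is early.
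For the chain, this follows from \eqref{eq:up}. The run sees zigzag $j+1$, so
between $\hT_j$ and $D_j$ it is non-empty and serves only customers from $\zeta$
and from blocks $j-1$ and $j$. Their total height is at most
$\kappa(a+U_{j-1}+U_j)$, and Lemma \ref{lem:rate} gives the claim.

Let $i$ be the last early block in $\{j,\dots,m\}$. If $i<i'\le m$, then
$D_{i'}>\hT_{i'}+U_{i'}$. So \eqref{eq:up} forces $D_{i'-1}>\hT_{i'}$, and
\eqref{eq:sat} applies to block $i'$. Hence, on $G_m(a)$,
\[
D_m=D_i+\hs_{i+1}+\dots+\hs_m\le\hT_m+M_m+a<T_{m+1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
\emph{Convergence.} For $j\le-1$, let $W^{j,x}$ be the value at index $0$ of the
chain started from $W_j=x$. Its law is that of the chain after $|j|$ steps from
$x$. Given $a$, pick $m$ such that $G_m(a)$ occurs. All chains with $j\le m$ and
$x\le a$ have $W_{m+1}=0$, and therefore share the same value at index $0$. Thus
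there is a random variable $W^*$ such that a.s., for every $x$, we have
$W^{j,x}=W^*$ as soon as $|j|$ is large enough.

Let $\pi$ be the law of $W^*$. The total variation distance between the law of
$W^{j,x}$ and $\pi$ is at most $\Pb(W^{j,x}\ne W^*)$, which tends to $0$. Applying
one more transition to this limit shows that $\pi$ is stationary. By dominated
convergence the chain tends to $\pi$ from every initial distribution, so no other
distribution is stationary.

\emph{Return time.} We use the last-occurrence decomposition behind Kac's formula
\cite{Kac}. For $m\le-1$, let $F_m$ be the event that the chain started from
$W_{m+1}=x$ is non-zero at all indices $i$ with $m+2\le i\le0$. Then
$\Pb(F_m)=\Pb(\tau_x\ge|m|)$. The event $F_m$ is determined by
$Y_{m+1},\dots,Y_{-1}$, so it is independent of $G_m(x)$. By Proposition
\ref{prop}(b), it excludes $G_{m'}(x)$ for $m<m'\le-1$. The events
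$G_m(x)\cap F_m$ are therefore disjoint, and
\[
1\ge\sum_{m\le-1}\Pb(G_m(x))\,\Pb(F_m)=qe^{-\Lambda x}\,\E\tau_x . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Now $\E\hs>\E T$. For $m\ge1$, define
\begin{equation}
\label{eq:L}
L_m=\sup_{i\ge m}\bigl\{\hT_i-T_m-(\hs_m+\dots+\hs_{i-1})\bigr\}\ge0 .
\end{equation}
This variable is determined by $Y_m,Y_{m+1},\dots$, its law does not depend on $m$,
and it is a.s.\ finite by the strong law. If $W_m>L_m$, then $D_{m-1}=T_m+W_m$, and
induction on $i$ with \eqref{eq:sat} gives
\[
D_{i-1}=T_m+W_m+\hs_m+\dots+\hs_{i-1}>\hT_i\qquad\text{for all } i\ge m .
\]
In that case $W_i/i=(D_{i-1}-T_i)/i\to\E\hs-\E T$. It remains to show that
$W_m>L_m$ for some $m$.

Since $\E\hs>0$, we have $\Pb(u_1>0)>0$. Given the marks, $T$ is a finite sum of
independent exponential variables, so it is smaller than any given positive number
with positive probability. Hence $\Pb(u_1-T>\gamma)>0$ for some $\gamma>0$. Choose
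an integer $r\ge1$ with $\Pb(L_1<r\gamma)>0$, and put
\[
E_m=\{u_i-(T_{i+1}-T_i)>\gamma\ \text{ for } m\le i<m+r\}\cap\{L_{m+r}<r\gamma\}.
\]
The blocks being i.i.d., these events have the same positive probability. By (Z),
a.s.\ one of them occurs. On $E_m$, relation \eqref{eq:low} gives
$W_{m+r}>r\gamma>L_{m+r}$, whatever the value of $W_1$.
\end{proof}

\subsection{Continuous time}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $\Phi^{t,\zeta}$ be the configuration at time $0$ of the run started from
$\zeta$ at time $-t$. The input is stationary, and the dynamics does not depend on
how customers are numbered or grouped into blocks. So $\Phi^{t,\zeta}$ has the law
of $\Phi(t)$ given $\Phi(0)=\zeta$.

Given $a$, pick $m\le-1$ such that $G_m(a)$ occurs. By Proposition \ref{prop}(b),
all runs with $-t\le T_m$ and $|\zeta|\le\kappa a$ are empty at time $T_{m+1}<0$,
and therefore agree at time $0$. Thus there is a random configuration $\Phi^*$ such
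that a.s., for every $\zeta$, we have $\Phi^{t,\zeta}=\Phi^*$ for all large $t$.
Hence $\Pb(\Phi^{t,\zeta}\ne\Phi^*)\to0$, which gives convergence in total
variation to the law of $\Phi^*$. This law is the unique stationary distribution,
for the same reasons as in discrete time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $T_m\le t<T_{m+1}$ with $m\ge1$, and stop the arrivals at time $t$. The
admitted customers of block $m$ keep all their older conflicting customers, so they
are still not served before $D_{m-1}$, and $D_{m-1}$ is unchanged. What remains
after time $\max(D_{m-1},t)$ belongs to block $m$ and is cleared within a time
$U_m$. Thus $0\le W(t)-(D_{m-1}-t)^+\le U_m$, and
\[
|W(t)-W_m|\le U_m+(T_{m+1}-T_m)=o(m)\qquad\text{a.s.}
\]
Since $t/m\to\E T$, Theorem \ref{thm1}(ii) gives
$W(t)/t\to(\E\hs-\E T)/\E T=\Lambda/\Lambda_c-1$.
\end{proof}

\end{document}
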